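# Integer powers and the first-order theory of pseudo-exponentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We axiomatize the complete first-order theory $T_{\mathbb B}$ of Zilber's pseudo-exponential field over the theory of the complex field with integer powers. No diophantine conjecture is needed. We deduce a relative quantifier elimination and the stable embeddedness of the integers. The axioms proposed by Kirby and Zilber under the conjecture CIT turn out to fail in every model of $T_{\mathbb B}$ with non-standard integers. We also show that every algebraically closed field of characteristic zero with a surjective exponential map is undecidable.

## 1. Introduction

### 1.1. Pseudo-exponential fields

Let $G=\mathbb G_a\times\mathbb G_m$. An integer matrix $M$ acts on $G^n$ by $M\cdot(x,y)=(Mx,y^M)$. An irreducible variety $V\subseteq G^n$ is *rotund* if $\dim M\cdot V\ge\operatorname{rk}M$ for all $M$. It is *free* if neither $m\cdot x$ nor $y^m$ is constant on $V$ for any non-zero integer vector $m$. Zilber [Z1] studied the structures $\langle F;+,\cdot,\exp\rangle$ with the following properties.

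- **1. ELA-field.** $F$ is an algebraically closed field of characteristic zero and $\exp:\mathbb G_a(F)\to\mathbb G_m(F)$ is a surjective homomorphism.
- **2. Standard kernel.** $\ker(F)=\tau\mathbb Z$ with $\tau$ transcendental.
- **3. Schanuel property.** $\operatorname{td}(x,e^x)\ge\operatorname{ldim}_{\mathbb Q}(x)$ for all tuples $x$.
- **4. Strong exponential-algebraic closedness.** Each rotund and free $V\subseteq G^n$ of dimension $n$ has a point $(x,e^x)$ generic over any given finite set.
- **5. Countable closure property.** Finite sets have countable exponential algebraic closure.

There is a unique model $\mathbb B$ of cardinality $2^{\aleph_0}$ [Z1, BK], and Zilber conjectured that it is isomorphic to $\mathbb C_{\exp}$. This paper determines its first-order theory $T_{\mathbb B}$.

Every ELA-field has a definable subring
$$Z(F)=\{r\in F\mid r\ker(F)\subseteq\ker(F)\},$$
whose field of fractions we call $Q(F)$. We have $Z(\mathbb B)=\mathbb Z$, and the models of $T_{\mathbb B}$ with $Z(F)=\mathbb Z$ were described by Kirby [K2]. The difficulty lies in the other models.

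### 1.2. Exponentially closed fields

To treat these, Kirby and Zilber [KZ] defined a class $\mathbf{ECF}$. They kept axioms 1 and 4, allowed $Z(F)$ to be any model of true arithmetic, and replaced axiom 3 by the following.

- **3′. Schanuel property over the kernel.** $\operatorname{td}(x,e^x/\ker F)\ge\operatorname{ldim}_{\mathbb Q}(x/\ker F)$ for all tuples $x$.

Their Theorem 1.3 asserts that, if the conjecture CIT on intersections with tori is true, then $\mathbf{ECF}$ is the class of models of $T_{\mathbb B}$. They derive quantifier elimination and stable embeddedness from this, and it is still cited as the route to the non-standard models [AK]. However, its conclusion is false.

For $r\in Z(F)$ and $y=e^x$, the *power* $y^r=e^{rx}$ does not depend on the choice of $x$.

**Theorem 1.1.** *If an ELA-field $F$ satisfies axiom 3′, then*
$$\{r\in Z(F)\mid 2^r\in Z(F)\}=\mathbb N.$$
*Hence $\mathbf{ECF}$ is not an elementary class, whether or not CIT holds, and axiom 3′ fails in every model of $T_{\mathbb B}$ with $Z(F)\neq\mathbb Z$.*

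### 1.3. Integer powers

Theorem 1.1 shows that non-standard powers satisfy relations which transcendence degree cannot see. We therefore put them into the base structure.

Let $L_{\rm pow}$ be the ring language together with a predicate $Z$ and a function $(y,r)\mapsto y^r$, taken to be $0$ unless $y\ne0$ and $r\in Z$. Let $P$ be the theory of
$$\mathbb C_{\rm pow}=\langle\mathbb C;+,\cdot,\mathbb Z,y^r\rangle .$$
This structure is purely algebraic, in that every field automorphism preserves it. Every ELA-field $F$ has an $L_{\rm pow}$-reduct $F_{\rm pow}$, and $\mathbb B_{\rm pow}\cong\mathbb C_{\rm pow}$.

Let $F\models P$ and $A\subseteq F$. A *power polynomial* over $A$ is a finite sum of terms $cX_1^{m_1}\cdots X_n^{m_n}$, with $m_i\in Z(F)$ and $c$ in the ring generated by $A\cup Z(F)$. A *Khovanskii system* requires $n$ power polynomials to vanish at a point of $(F^\times)^n$ and their Jacobian not to vanish. Let $\operatorname{pcl}(A)$ consist of $0$ and the coordinates of solutions of Khovanskii systems over $A$.

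We show that $\operatorname{pcl}$ is a pregeometry, and that its dimension function, the *power transcendence degree* $\operatorname{ptd}$, is definable. In $\mathbb C$ it is ordinary transcendence degree. Our new axioms are these.

- **2″a. Cyclic kernel.** $\ker(F)=\tau Z(F)$ for some $\tau$.
- **2″b. Integer powers.** $F_{\rm pow}\models P$.
- **3″. Schanuel property over the powers.** $\operatorname{ptd}(x,e^x)\ge\operatorname{ldim}_{Q(F)}(x)$ for all tuples $x$.
- **4″. Closedness.** Every rotund and free $L_{\rm pow}$-definable subset of $G^n$ contains a point $(x,e^x)$.

Rotund and free definable sets are defined in section 3.2. The main result is the following.

**Theorem 1.2.** *Axioms 1, 2″, 3″ and 4″ are first-order, and they axiomatize the complete theory $T_{\mathbb B}$.*

The theory $P$ takes the place that true arithmetic has in [KZ]. It is recursively axiomatizable over true arithmetic (section 6.2), but we do not give algebraic axioms for it.

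### 1.4. Definable sets and decidability

**Theorem 1.3.**

1. *With a constant $\tau$ for a generator of the kernel, every formula $\varphi(x)$ is equivalent modulo $T_{\mathbb B}$ to a Boolean combination of formulas $\exists w\,\psi(\tau,x,w,e^x,e^w)$, where $\psi$ is an $L_{\rm pow}$-formula.*
2. *If $F\models T_{\mathbb B}$, every subset of $Z(F)^k$ definable with parameters in $F$ is definable with parameters in the ring $Z(F)$.*
3. *If $t\in\mathbb B$ is transcendental, no countable definable subset of $\mathbb B$ contains $\mathbb Z[t]$. In particular, algebraic dependence is not definable in $\mathbb B$.*

Part (2) was stated under CIT in [KZ, Theorem 6.1], as was a form of (1) relative to $\mathbb Z$. Section 7 of [KZ] asks for a decidable ring that could replace $\mathbb Z$, with the aim of finding a decidable complete theory of ELA-fields. That aim cannot be achieved.

**Theorem 1.4.** *Every ELA-field has an undecidable first-order theory.*

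### 1.5. Outline of the paper

Section 2 proves Theorem 1.1. Section 3 studies the models of $P$. Sections 4 and 5 prove Theorem 1.2, and sections 6 and 7 prove Theorems 1.3 and 1.4.

The predimension method is Hrushovski's, as adapted in [Z1]. Expressing Zilber's axioms by quantifying over $Z$ comes from [K2], and approximating a generic element by long minimal extensions comes from [KZ, K2]. Non-standard integer powers were considered by Bays [Ba]. Toffalori and Vozoris [TV] axiomatized, modulo arithmetic, the complex field with $\exp$ restricted to $\mathbb Z$.

## 2. The Schanuel property and the kernel

### 2.1. Failure of the Schanuel property over the kernel

*Proof of Theorem 1.1.* First, $Z(F)\cap\mathbb Q=\mathbb Z$. Otherwise $1/n\in Z(F)$ for some $n>1$, so the kernel is $n$-divisible, and a logarithm of a primitive $n$th root of unity would lie in it.

Let $k=\mathbb Q(\ker F)$. This field contains $Z(F)$. Choose $l$ with $e^l=2$. Since $2$ is not a root of unity, $l$ is outside the $\mathbb Q$-span of the kernel. By 3′, it is transcendental over $k$.

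Suppose $r\in Z(F)\smallsetminus\mathbb Z$. Then $l$ and $rl$ are $\mathbb Q$-linearly independent over the kernel, since a dependence would put $l$ in $k$. If $2^r\in Z(F)$, then
$$\operatorname{td}(l,\,rl,\,2,\,2^r/k)=1<2,$$
contradicting 3′. For $r\in\mathbb Z$ we have $2^r\in Z(F)$ exactly when $r\ge0$. This proves the displayed equality.

It follows that no $\aleph_0$-saturated ELA-field satisfies 3′. As $\mathbb B\in\mathbf{ECF}$, that class is not elementary. Finally, $T_{\mathbb B}$ says that $2^r\in Z$ whenever $r$ is a sum of four squares from $Z$. So a model of $T_{\mathbb B}$ satisfying 3′ has $Z(F)=\mathbb Z$. ∎

The example is compatible with axiom 3″, because $l$ and $rl$ span a single line over $Q(F)$.

### 2.2. Atypical intersections

The gap in [KZ] is in section 2.3, where CIT is said to make the atypical locus $W^{atyp}$ first-order definable uniformly in the parameters of $W$. For the point $W_p=\{(2,p)\}\subseteq\mathbb G_m^2$, that locus is non-empty exactly when $2$ and $p$ are multiplicatively dependent. No finite list of subgroups accounts for all such $p$. The uniform version is needed there because the parameters range over the kernel. This does not concern the study of $\mathbf{ECF}$ as an infinitary class in sections 3 and 4 of [KZ].

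## 3. Some algebra of integer powers

In this section, definability and types refer to $L_{\rm pow}$. Throughout the paper, $u\equiv_{\rm pow}u'$ means that two tuples, possibly from different models of $P$, have the same $L_{\rm pow}$-type. The usual automorphism argument shows that an inclusion between algebraically closed fields of characteristic zero and infinite transcendence degree is elementary in $L_{\rm pow}$, when $Z$ is interpreted as $\mathbb Z$.

### 3.1. Dimension

A set $X\subseteq\mathbb C^n$ definable over a finite tuple $u$ is invariant under $\operatorname{Aut}(\mathbb C/u)$. Put
$$\dim X=\max_{x\in X}\operatorname{td}(x/u).$$
This does not depend on $u$.

If $n=1$, then $X$ either lies in $\mathbb Q(u)^{\rm alg}$ or contains its complement. The second case holds exactly when $X+X=\mathbb C$. So "for generic $x$" is a first-order quantifier. Using it $d$ times expresses that a subset of $\mathbb C^d$ has dimension $d$. Also, $\dim X\ge d$ if and only if some coordinate projection of $X$ to $\mathbb C^d$ has dimension $d$. Thus dimension is definable in families.

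We use the same formulas to define dimension in any $F\models P$. The following statements are true in $\mathbb C$ and first-order, so they hold in $F$.

- **(D1)** $\dim(X\cup Y)=\max(\dim X,\dim Y)$. If all non-empty fibres of a definable map $f$ on $X$ have dimension $e$, then $\dim X=e+\dim f(X)$.
- **(D2)** Exactly one of a definable subset of $F$ and its complement has dimension 1.
- **(D3)** Singletons, $Q(F)$, and the sets $\{z\mid z^N=y\}$ with $y\neq0$ and $0\ne N\in Z(F)$ have dimension 0.

Let $\dim(a/A)$ be the least dimension of an $A$-definable set containing $a$. Put $\operatorname{cl}(A)=\{c\mid\dim(c/A)=0\}$. The next lemma is standard for dimension functions; compare [D, F].

**Lemma 3.1.**

(a) *$\dim(a,b/A)=\dim(a/A,b)+\dim(b/A)$.*

(b) *If $u\equiv_{\rm pow}u'$, $c\notin\operatorname{cl}(u)$ and $c'\notin\operatorname{cl}(u')$, then $(u,c)\equiv_{\rm pow}(u',c')$.*

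*Proof.* Let $X\ni(a,b)$ be $A$-definable, and let $e$ be the dimension of its fibre over $b$. The union $X_e$ of the fibres of dimension $e$ is $A$-definable, and $\dim X_e=e+\dim\operatorname{pr}X_e$. Choosing $X$ of least dimension gives $\ge$ in (a). Choosing $X$ so that both $e$ and $\dim\operatorname{pr}X$ are least gives $\le$.

For (b), by (D2), $\varphi(c,u)$ holds exactly when $\varphi(F,u)$ has dimension 1. ∎

In particular, parameters from $Q(F)$ do not affect dimensions. If $F$ is $\aleph_0$-saturated and $u$ is finite, every non-empty $u$-definable set $X$ has a point $p$ with $\dim(p/u)=\dim X$.

### 3.2. Rotund and free sets

Matrices and vectors now have entries in $Z(F)$. A point $p=(x,y)\in G^n$ is *rotund and free over $u$* if:

- $\dim(M\cdot p/u)\ge\operatorname{rk}M$ for every $n\times n$ matrix $M$;
- $m\cdot x\notin\operatorname{cl}(u)$ and $y^m\notin\operatorname{cl}(u)$ for every vector $m\ne0$.

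We cannot refer to irreducible components of definable sets, so we detect this property through fibres.

**Definition 3.2.** Let $Y\subseteq G^n$ be definable and of dimension $n$. A point $p\in Y$ is *bad* if either of the following holds.

- For some $M$, the fibre through $p$ of the map $q\mapsto M\cdot q$ on $Y$ has dimension greater than $n-\operatorname{rk}M$.
- For some $m\ne0$, the fibre through $p$ of $m\cdot x$ or of $y^m$ on $Y$ has dimension $n$.

The set $Y$ is *rotund and free* if its points that are not bad form a set of dimension $n$.

These conditions are first-order in the parameters of $Y$.

**Lemma 3.3.** *Suppose $Y$ is $u$-definable, $p\in Y$, and $\dim Y=\dim(p/u)=n$. Then $p$ is rotund and free over $u$ if and only if it is not bad in $Y$.*

*Proof.* Let $f$ be a map on $Y$ definable over $u$ and $Z(F)$, whose fibre through $p$ has dimension $e$. Then $\dim(p/u,f(p))\le e$. On the other hand, by (D1), the values of $f$ with $e$-dimensional fibre form a set of dimension at most $n-e$. By additivity,
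$$\dim(f(p)/u)=n-e.\tag{$*$}$$
Apply this to the maps in Definition 3.2. ∎

Consequently, when $\dim(p/u)=n$, whether $p$ is rotund and free over $u$ depends only on the type of $(p,u)$.

**Lemma 3.4.** *For $n\ge2$ let*
$$V_n=\{(s,s^2,\dots,s^n)\mid s\in F\}\times\{y\in\mathbb G_m^n\mid y_1+\dots+y_n=1\}.$$
*If $p\in V_n$ and $\dim(p/u)=n$, then $p$ is rotund and free over $u$. Moreover $\dim(M\cdot p/u)=\operatorname{rk}M+1$ whenever $0<\operatorname{rk}M<n$.*

*Proof.* Work first in $\mathbb C$, with $0<\operatorname{rk}M<n$. The image of the first factor is a curve. The second factor is an irreducible hypersurface with trivial stabilizer, so it dominates every quotient of $\mathbb G_m^n$ of smaller dimension. Hence $\dim M\cdot V_n=\operatorname{rk}M+1$. If $\operatorname{rk}M=n$, the fibres are finite.

In each case the fibres have their generic dimension outside a subset of $V_n$ of dimension less than $n$. This statement, quantified over $M$, transfers to $F$, and $(*)$ gives the dimensions. Matrices of rank 1 give freeness. ∎

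### 3.3. Roots

We need the following form of the thumbtack lemma.

**Fact 3.5** ([Z2, Theorem 2], [BZ]). *Let $k$ be a finitely generated field of characteristic zero, and let $y_1,\dots,y_n\in k^\times$ be multiplicatively independent. The Galois action on the roots of unity and all the roots of the $y_i$ has open image in $\hat{\mathbb Z}^n\rtimes\hat{\mathbb Z}^\times$.*

The references give openness over the field obtained by adjoining all roots of unity to $k$. The cyclotomic part is open because $k\cap\mathbb Q^{\rm alg}$ is a number field.

**Definition 3.6.** A tuple $y=(y_0,\dots,y_n)$ from $F^\times$ is *regular* if $y_0$ has some positive order $L\in Z(F)$ and $y_1,\dots,y_n$ are multiplicatively independent over $Z(F)$.

For positive $N\in Z(F)$, an *$N$th root* of $y$ is a tuple $z$ such that $z_i^N=y_i$ for all $i$ and $z_0$ has order $NL$.

A pair $(x,y)$ with $y$ regular is *Kummer-generic* if, for every positive $N\in Z(F)$, all $N$th roots of $y$ have the same type over $x$, $y$ and $Z(F)$.

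Kummer-genericity is expressed by a set of formulas in $(x,y)$, one for each formula to be tested on the roots. It passes from $(x,y)$ to $(x/N,z)$ for any $N$th root $z$ of $y$, because roots of $z$ are roots of $y$.

**Lemma 3.7.** *Suppose $F$ is $\aleph_0$-saturated, $x$ is a finite tuple and $y$ is regular. There is a positive $N\in Z(F)$ such that $(x/N,w)$ is Kummer-generic for every $N$th root $w$ of $y$.*

*Proof.* In $\mathbb C$, apply Fact 3.5 to $k=\mathbb Q(x,y)$. Choose $N$ such that the image contains the congruence subgroup of level $N$. Two $N'$th roots of $w$ differ by an element of that subgroup, so they are conjugate under $\operatorname{Aut}(\mathbb C/x,w)$.

Thus in $\mathbb C$ one $N$ works for all formulas at once. For each finite set of formulas, the existence of such an $N$ for all $(x,y)$ is a sentence of $P$. Saturation completes the proof. ∎

### 3.4. Power derivations

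The rest of this section identifies $\operatorname{cl}$ with $\operatorname{pcl}$.

By the *shape* of a Khovanskii system over a finite tuple $u$, we mean its numbers of variables and terms, together with a bound on the degrees of its coefficients in $u$. The coordinates of solutions of all systems of a given shape form a $u$-definable set, which in $\mathbb C$ is countable. Hence $\operatorname{pcl}(A)\subseteq\operatorname{cl}(A)$.

Let $\Omega(F)$ be the space of Kähler differentials of $F$ over $Q(F)$. Let $\Xi(F)$ be its quotient by the span of the forms
$$\omega(y,r)=\operatorname{dlog}(y^r)-r\operatorname{dlog}y\qquad(y\in F^\times,\ r\in Z(F)).$$
We call the derivations given by linear functionals on $\Xi(F)$ *power derivations*. The next lemma is the analogue of a theorem of [K1] about exponential derivations.

**Lemma 3.8.** *We have $c\in\operatorname{pcl}(A)$ if and only if $dc$ lies in the span of $dA$ in $\Xi(F)$.*

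*Proof.* The forward direction is the chain rule.

Conversely, suppose $c\ne0$ and $dc$ lies in that span. Only finitely many forms $\omega(y,r)$ are involved. List $c$ and the corresponding elements $y,y^r$ as $z=(z_1,\dots,z_n)$, with $z_1=c$.

In characteristic zero, the linear relations among the $dz_i$ modulo $dA$ in $\Omega(F)$ are generated by the gradients of polynomial relations over $Q(F)(A)$. If $z_j=z_i^r$, then $\omega(z_i,r)$ is a multiple of the gradient of $X_j-X_i^r$. So let $I$ be the set of power polynomials over $A$ vanishing at $z$. Then $(1,0,\dots,0)$ is in the span of their gradients at $z$.

Choose $f_1,\dots,f_\rho\in I$ whose gradients form a basis of this span, and a $\rho\times\rho$ Jacobian minor $J$ with $J(z)\ne0$. Cramer's rule gives vector fields $\xi_1,\dots,\xi_{n-\rho}$ with power polynomial coefficients which annihilate the $f_i$ and span the common kernel of their gradients wherever $J\ne0$. We have $\xi_kI\subseteq I$ and $\xi_kX_1\in I$. So all iterated derivatives $\xi_{k_1}\cdots\xi_{k_s}X_1$ with $s\ge1$ vanish at $z$.

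Now regard the coefficients, exponents and monomials of the $f_i$, and the $X_i^{\pm1}$, as indeterminates. The $\xi_k$ act on the resulting polynomial ring. By Hilbert's basis theorem, the iterated derivatives lie in the ideal generated by those with $s\le s_0$, where $s_0$ depends only on the shape.

Consider a system of this shape in $\mathbb C$. Suppose $f(z)=0$, $J(z)\ne0$, and the derivatives with $1\le s\le s_0$ vanish at $z$. Then $X_1$ is constant near $z$ on the manifold $f=0$. Move the $n-\rho$ coordinates not used in $J$ to nearby values in $\mathbb Q(i)\smallsetminus\mathbb Q$, and add integer quadratic equations for these values. This gives a Khovanskii system with a solution whose first coordinate is $z_1$.

The implication just proved is first-order, so it holds in $F$. Hence $c\in\operatorname{pcl}(A)$. ∎

So $\operatorname{pcl}$ is a pregeometry, and its closed sets are subfields which contain $Z(F)$ and are closed under powers.

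### 3.5. Specialization

Let $F\subseteq K$ be the ultrapowers, by a non-principal ultrafilter on $\mathbb N$, of $\mathbb C$ and of the field of complex Puiseux series in $\varepsilon$. Both are models of $P$, with the same integers.

The field $K$ has a valuation $v$ with value group $Q(F)$, valuation ring $\mathcal O$, maximal ideal $\mathfrak m$ and residue field $F$. It has a leading coefficient map $\operatorname{lc}$ satisfying $\operatorname{lc}(y^r)=\operatorname{lc}(y)^r$. It also has a power derivation $\theta=\varepsilon\,d/d\varepsilon$, which kills $F$ and satisfies
$$\theta f/f\in v(f)+\mathfrak m .$$

The following lemma plays the role of Wilkie's valuation inequality [W]. Its proof uses the Lie derivative as in Ax's theorem [Ax].

**Lemma 3.9.** *Let $z_1,\dots,z_n\in K^\times$. If the forms $\operatorname{dlog}z_i$ are linearly dependent in $\Xi(K)$, then the vectors $(\operatorname{dlog}\operatorname{lc}z_i,\ v(z_i))$ are linearly dependent in $\Xi(F)\oplus F$.*

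*Proof.* Let $\mathcal N\subseteq\Omega(K)$ be the $\mathcal O$-module generated by the forms $h\operatorname{dlog}g$ with $h\in\mathfrak m$. It contains $dh$ for every $h\in\mathfrak m$.

Let $\mathcal L(f\,dg)=\theta f\,dg+f\,d(\theta g)$ be the Lie derivative. Since $v(g)\in Q(F)$, we have
$$\mathcal L(\operatorname{dlog}g)=d(\theta g/g)\in\mathcal N.$$
It follows that $\mathcal L\mathcal N\subseteq\mathcal N$. Also $\mathcal L\omega(y,r)=0$.

By hypothesis there is a relation $\sum\lambda_i\operatorname{dlog}z_i+\sum\mu_j\omega_j=0$ in $\Omega(K)$, where each $\omega_j$ has the form $\omega(y,r)$. Scale it so that $\lambda\in\mathcal O^n$ has non-zero residue $\bar\lambda$. Put $\alpha=\sum\bar\lambda_i\operatorname{dlog}z_i$.

The $F$-span of the $\mu_j$ has a basis whose elements have distinct valuations. Expand in this basis, and replace the basis element of valuation 0, if there is one, by its residue. We obtain
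$$\alpha+\beta+\sum_{s=1}^kf_s\beta_s\in\mathcal N .$$
Here $\beta$ and the $\beta_s$ are $F$-linear combinations of the $\omega_j$, and the values $\gamma_s=v(f_s)$ are distinct and non-zero.

Applying $\mathcal L^i$ gives $\sum_s\theta^i(f_s)\beta_s\in\mathcal N$ for $i=1,\dots,k$. The matrix $(\theta^if_s/f_s)$ reduces to $(\gamma_s^i)$, so it is invertible over $\mathcal O$. Therefore every $f_s\beta_s$ lies in $\mathcal N$, and so $\alpha+\beta\in\mathcal N$.

Evaluating on $\theta$ and taking residues gives $\sum\bar\lambda_iv(z_i)=0$.

By Kaplansky's theorem [Ka], $K$ embeds as a valued field in the Hahn series field $F((\varepsilon^{Q(F)}))$, fixing $F$ and the monomials. Let $D$ be a power derivation of $F$. Applying it to coefficients gives a derivation $\hat D$ from $K$ to the Hahn field, and $\hat Df/f$ has residue $D(\operatorname{lc}f)/\operatorname{lc}f$. So $\hat D$ sends both $\mathcal N$ and $\beta$ into the maximal ideal. Hence
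$$\sum\bar\lambda_i\,D(\operatorname{lc}z_i)/\operatorname{lc}z_i=0.$$
This holds for every $D$, which proves the lemma. ∎

**Theorem 3.10.** *In every model of $P$ we have $\operatorname{cl}=\operatorname{pcl}$, and hence $\dim=\operatorname{ptd}$ on tuples.*

*Proof.* Call a finite tuple $g$ from $\mathcal O$ *admissible* if its residue $\bar g$ is $\operatorname{pcl}$-independent in $F$.

Suppose $g$ is admissible and $0\ne c\in\operatorname{pcl}_K(g)$. Lemmas 3.8 and 3.9, applied to $(c,g)$, give $v(c)=0$ and $\bar c\in\operatorname{pcl}_F(\bar g)$. Conversely, a solution of a Khovanskii system over $\bar g$ lifts to a solution over $g$, by Hensel's lemma for Puiseux series and Łoś's theorem. So the residue map is an $L_{\rm pow}$-isomorphism
$$\operatorname{pcl}_K(g)\longrightarrow\operatorname{pcl}_F(\bar g).$$

We prove the following statements by induction on $k$, for formulas $\psi$ of quantifier depth at most $k$.

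- **(A$_k$)** If $g$ is admissible and $u$ is a tuple from $\operatorname{pcl}_K(g)$, then $K\models\psi(u)$ if and only if $F\models\psi(\bar u)$.
- **(B$_k$)** In any model of $P$, if $\psi(x,u)$ defines a subset of the field of dimension 0, that subset lies in $\operatorname{pcl}(u)$.

The isomorphism above gives (A$_0$).

Assume (A$_k$). Let $\psi(F,u)$ have dimension 0, with $u$ from $F$, and let $b\in F\smallsetminus\operatorname{pcl}(u)$. Take a $\operatorname{pcl}$-basis $a$ of $u$. Then $(a,b+\varepsilon)$ is admissible. A set of dimension 0 defined over $\mathbb C$ gains no points in the Puiseux field, so $K\models\neg\psi(b+\varepsilon,u)$. By (A$_k$), $F\models\neg\psi(b,u)$.

This proves (B$_k$) in $F$. By saturation, finitely many shapes of Khovanskii system suffice for $\psi$, uniformly in $u$. That assertion is a sentence of $P$, so (B$_k$) holds in all models.

For (A$_{k+1}$), consider $\exists x\,\psi(x,u)$. Choose $c\in F\smallsetminus\operatorname{pcl}_F(\bar g)$. Then $(g,c)$ is admissible and $c\notin\operatorname{pcl}_K(g)$. By (A$_k$), the statements $K\models\psi(c,u)$ and $F\models\psi(c,\bar u)$ have the same truth value.

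If both are true, we are done. If both are false, then (B$_k$) for $\neg\psi$ and (D2) show that $\psi$ defines a set of dimension at most 0 on each side. By (B$_k$), all witnesses lie in $\operatorname{pcl}_K(g)$ and $\operatorname{pcl}_F(\bar g)$ respectively. The isomorphism and (A$_k$) finish the induction.

The statements (B$_k$) give $\operatorname{cl}\subseteq\operatorname{pcl}$. ∎

## 4. The theory $T$

Let $T$ consist of axioms 1, 2″, 3″ and 4″. From now on $\dim$ and $\operatorname{cl}$ refer to $F_{\rm pow}$. We write $\Gamma(a)=(a,e^a)$ and $Q=Q(F)$. *Subspace* means finite-dimensional $Q$-linear subspace of $F$.

### 4.1. First-order axioms

Assume axioms 1 and 2″. If $c$ is in the $Q$-span of $a$, then $\Gamma(c)$ lies in $\operatorname{cl}(\Gamma(a))$ by (D3). So the predimension
$$\delta(A)=\dim\Gamma(a)-\operatorname{ldim}_QA$$
of the span $A$ of $a$ does not depend on the choice of $a$. By Theorem 3.10, axiom 3″ says that $\delta\ge0$.

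**Proposition 4.1.** *The theory $T$ is first-order, and $\mathbb B\models T$.*

*Proof.* Axiom 3″ is the following scheme, with one axiom for each $Y\subseteq G^n$ of dimension less than $n$ which is $L_{\rm pow}$-definable without parameters:
$$\forall x\,\bigl[\Gamma(x)\in Y\to(\exists m\in Z^n\smallsetminus\{0\})\ m\cdot x=0\bigr].$$
Axiom 4″ is a scheme because Definition 3.2 is first-order.

In $\mathbb B$, axioms 1 and 2″ are clear, and 3″ is axiom 3. For 4″, let $Y$ be rotund and free and defined over $u$. Choose a point $p\in Y$ which is not bad and has $\operatorname{td}(p/u)=n$. By Lemma 3.3, its locus $V$ over $\mathbb Q(u)^{\rm alg}$ is a rotund and free variety. Axiom 4 gives a point $\Gamma(x)$ generic in $V$ over $\mathbb Q(u)^{\rm alg}$. It is conjugate to $p$ under a field automorphism fixing $u$, so it lies in $Y$. ∎

**Lemma 4.2.** *Let $F\models T$ be $\aleph_0$-saturated. Suppose $p\in G^n$ is rotund and free over a finite tuple $u$, and $\dim(p/u)=n$. Then $(u,\Gamma(b))\equiv_{\rm pow}(u,p)$ for some $b\in F^n$.*

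*Proof.* Every $L_{\rm pow}$-formula over $u$ true of $p$ is implied by one which defines a set $Y\ni p$ of dimension $n$. The points of $Y$ that are not bad form a $u$-definable set, which contains $p$ by Lemma 3.3. So $Y$ is rotund and free. Now apply axiom 4″ and saturation. ∎

### 4.2. Strong subspaces

Let $F\models T$. Lemma 3.1 gives submodularity:
$$\delta(A+B)+\delta(A\cap B)\le\delta(A)+\delta(B).$$
A subspace $A$ is *strong* if $\delta(B)\ge\delta(A)$ for every subspace $B\supseteq A$.

Since $\delta\ge0$, every subspace lies in a strong one. If $A$ is strong, $B\supseteq A$ and $\delta(B)=\delta(A)$, then $B$ is strong.

A generator $\tau$ of the kernel is non-zero and has $e^\tau=1$. So axiom 3″ gives $\tau\notin\operatorname{cl}(\emptyset)$ and $\delta(Q\tau)=0$. In particular $Q\tau$ is strong.

**Lemma 4.3.** *Let $A\subsetneq B$ be strong, with no strong subspace strictly between them. Let $a$ span $A$, and let $b$ be a basis of $B$ over $A$, of length $n$. Then one of the following holds.*

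(i) *$\Gamma(b)$ is rotund and free over $\Gamma(a)$, and $\dim(\Gamma(b)/\Gamma(a))=n$.*

(ii) *$n=1$, $b\in\operatorname{cl}(\Gamma(a))$ and $e^b\notin\operatorname{cl}(\Gamma(a))$.*

(iii) *$n=1$, $e^b\in\operatorname{cl}(\Gamma(a))$ and $b\notin\operatorname{cl}(\Gamma(a))$.*

(iv) *$n=1$ and $\dim(\Gamma(b)/\Gamma(a))=2$.*

*Proof.* Suppose first that $\delta(B)=\delta(A)$, so that $\dim(\Gamma(b)/\Gamma(a))=n$. Since $A$ is strong and $M\cdot\Gamma(b)=\Gamma(Mb)$, the rotundity inequalities hold.

If freeness fails for a vector $m$, then $\delta(A+Q(m\cdot b))\le\delta(A)$. This subspace is then strong, so it equals $B$. We get (ii) or (iii).

Now suppose $\delta(B)>\delta(A)$, and pick $c\in B\smallsetminus A$. Let $C$ minimize $\delta$ among the subspaces between $A+Qc$ and $B$. For any $E\supseteq C$, submodularity and the strength of $B$ give
$$\delta(E)\ge\delta(E\cap B)\ge\delta(C).$$
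So $C$ is strong, and hence $B$ is the only minimizer. But $\delta(A+Qc)\le\delta(A)+1\le\delta(B)$. Thus $B=A+Qc$, and we get (iv). ∎

### 4.3. Generic elements

Call $c$ *generic* over a strong subspace $A$ if $\delta(C)>\delta(A)$ for every subspace $C\supseteq A+Qc$. In that case $A+Qc$ is strong, and $\dim(\Gamma(c)/\Gamma(a))=2$ for any $a$ spanning $A$.

**Lemma 4.4.** *In an $\aleph_0$-saturated model of $T$, there is a generic element over every strong subspace.*

*Proof.* Let $a$ span $A$. Genericity of $c_1$ is a partial type over $a$. It says that $c_1\notin A$, and that $c_1$ does not extend to a tuple $(c_1,\dots,c_k)$ which is linearly independent over $A$ and has $\Gamma(c_1,\dots,c_k)\in Y$. Here $k$ ranges over the positive integers, and $Y$ over the subsets of $G^k$ of dimension at most $k$ which are $L_{\rm pow}$-definable over $\Gamma(a)$.

Given a finite part of this type, choose $n\ge2$ larger than every $k$ that occurs. By Lemmas 3.4 and 4.2 there is $c=(c_1,\dots,c_n)$ with $\Gamma(c)\in V_n$ and $\dim(\Gamma(c)/\Gamma(a))=n$.

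Let $B$ be the span of $a$ and $c$. By Lemma 3.4, $c$ is linearly independent over $A$ and $\delta(B)=\delta(A)$. Moreover, every subspace strictly between $A$ and $B$ has predimension $\delta(A)+1$.

Suppose $C\supseteq A+Qc_1$ and $\delta(C)\le\delta(A)$. Submodularity gives $\delta(C\cap B)\le\delta(A)$, so $C\supseteq B$. Hence $\operatorname{ldim}_Q(C/A)\ge n$. Thus $c_1$ satisfies the given finite part of the type. ∎

## 5. Complete elementary theory

### 5.1. Frames

**Definition 5.1.** A *frame* in $F\models T$ is a $Q$-linearly independent tuple $a=(a_0,\dots,a_n)$ such that $La_0$ generates the kernel for some positive $L\in Z(F)$. The frame is *good* if its span is strong and $\Gamma(a)$ is Kummer-generic.

If $a$ is a frame, then $e^a$ is regular. For positive $N\in Z(F)$, the tuple $a/N$ is also a frame, and $e^{a/N}$ is an $N$th root of $e^a$. So by Lemma 3.7, in an $\aleph_0$-saturated model every strong subspace containing the kernel is spanned by a good frame.

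**Proposition 5.2.** *Let $F$ and $F'$ be $\aleph_0$-saturated models of $T$. Let $a,a'$ be good frames in them, and let $m,m'$ be finite tuples from $Z(F),Z(F')$. If*
$$(\Gamma(a),m)\equiv_{\rm pow}(\Gamma(a'),m'),$$
*then $(a,m)$ and $(a',m')$ have the same type in the language of exponential fields.*

*Proof.* Say that such data are *matched*, and write $A,A'$ for the spans of $a,a'$. By saturation, any integer can be appended to $m$ and matched on the other side.

**Division step.** Suppose $N>0$ is among the entries of $m$, with counterpart $N'$. Choose $z'$ with
$$(\Gamma(a),m,e^{a/N})\equiv_{\rm pow}(\Gamma(a'),m',z').$$
Both $z'$ and $e^{a'/N'}$ are $N'$th roots of $e^{a'}$. By Kummer-genericity they have the same $L_{\rm pow}$-type over $(\Gamma(a'),m')$. So $(a/N,m)$ and $(a'/N',m')$ are matched.

**Extension step.** Let $B\supsetneq A$ be as in Lemma 4.3, with basis $(a,b)$. By Lemma 3.7 and the division step, we may divide $a$ and $b$ by a common integer and assume that $(a,b)$ is a good frame.

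We will find $b'$ such that $(a',b')$ spans a strong subspace and
$$(\Gamma(a,b),m)\equiv_{\rm pow}(\Gamma(a',b'),m').\tag{$**$}$$
Linear independence and Kummer-genericity are determined by the $L_{\rm pow}$-type. So $(a',b')$ will then be a good frame.

In cases (i)–(iii) we have $\delta(B)=\delta(A)$. Condition $(**)$ gives the same equality in $F'$, so strength is automatic in these cases.

*Case (i).* Transfer the $L_{\rm pow}$-type of $\Gamma(b)$ over $(\Gamma(a),m)$ to $F'$, and realize it there. By Lemma 3.3 the realization is rotund and free. Lemma 4.2 gives $b'$.

*Case (ii).* Choose $b'$ with $(\Gamma(a),m,b)\equiv_{\rm pow}(\Gamma(a'),m',b')$. Then $b'\in\operatorname{cl}(\Gamma(a'))$ and $b'\notin A'$. Since $A'$ is strong, $e^{b'}\notin\operatorname{cl}(\Gamma(a'))$. Lemma 3.1(b) gives $(**)$.

*Case (iii).* Choose $y'$ with $(\Gamma(a),m,e^b)\equiv_{\rm pow}(\Gamma(a'),m',y')$, and let $b'$ be any logarithm of $y'$. The tuple $(e^{a'},y')$ is regular, so $b'\notin A'$. Since $A'$ is strong and $y'\in\operatorname{cl}(\Gamma(a'))$, we have $b'\notin\operatorname{cl}(\Gamma(a'))$. Again Lemma 3.1(b) gives $(**)$.

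*Case (iv).* Take $b'$ generic over $A'$, by Lemma 4.4. Then $A'+Qb'$ is strong, and two applications of Lemma 3.1(b) give $(**)$.

**Conclusion.** Consider all finite maps $Ma\mapsto M'a'$, where $(a,m)$ and $(a',m')$ are matched, $M$ is a matrix with entries among $m$, and $M'$ is its counterpart. Since $\Gamma(Ma)=M\cdot\Gamma(a)$, these maps preserve equality and the graphs of addition, multiplication and exponentiation.

Given $c\in F$, choose a strong subspace $B\supseteq A+Qc$ and a maximal chain of strong subspaces from $A$ to $B$. Apply the extension step along the chain, and then the division step to clear the denominators of $c$. The given map extends to a map of the same kind whose domain contains $c$.

By symmetry we have a back-and-forth system, so all these maps are elementary. Applying this to the tuple consisting of $a$ and the products $m_ia_0$ proves the proposition. ∎

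### 5.2. The completeness proof

*Proof of Theorem 1.2.* Let $F,F'\models T$ be $\aleph_0$-saturated, and let $\tau,\tau'$ generate their kernels.

In $\mathbb C$, the pair $(x,1)$ is Kummer-generic for every transcendental $x$, since cyclotomic polynomials remain irreducible over $\mathbb Q(x)$. So each formula in the definition of Kummer-genericity holds of $(x,1)$ on a set of dimension 1. As $\tau\notin\operatorname{cl}(\emptyset)$, these formulas hold of $(\tau,1)$.

Thus $(\tau)$ is a good frame, and so is $(\tau')$. They are matched by Lemma 3.1(b). Proposition 5.2 gives $F\equiv F'$, so $T$ is complete. By Proposition 4.1, it axiomatizes $T_{\mathbb B}$. ∎

## 6. Corollaries

We now prove the three parts of Theorem 1.3.

### 6.1. Quantifier elimination

Let $c,c'$ be tuples in $\aleph_0$-saturated models which satisfy the same formulas of the form given in Theorem 1.3(1). By compactness, it suffices to show that they have the same type.

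Let $d$ be the least predimension of a subspace containing $\tau$ and $c$, and define $d'$ likewise. We may assume $d\le d'$. A subspace attaining $d$ is strong. Choose a good frame $a$ spanning it, with $\tau=La_0$ and $c=Ma$ for a matrix $M$ over $Z(F)$.

By the hypothesis and saturation, there are $a',M',L'$ with
$$(\tau,c,\Gamma(a),M,L)\equiv_{\rm pow}(\tau',c',\Gamma(a'),M',L').$$
Then $a'$ is a frame and $\Gamma(a')$ is Kummer-generic. Its span contains $\tau'$ and $c'$ and has predimension $d\le d'$, so it is strong. By Proposition 5.2, $(\tau,c)$ and $(\tau',c')$ have the same type. ∎

### 6.2. Stable embeddedness

For part (2), we may assume that $F$ is $\aleph_0$-saturated, because the conclusion passes to elementary submodels. Write the parameters as $Ma$, with $a$ a good frame and $M$ a matrix over $Z(F)$.

By Proposition 5.2, the type of a tuple of integers over $(a,M)$ is determined by its $L_{\rm pow}$-type over $(\Gamma(a),M)$. By compactness, the given set is defined by an $L_{\rm pow}$-formula $\psi(m,u)$.

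Let $C_0\subseteq\mathbb C$ be a countable algebraically closed subfield of infinite transcendence degree. It is an elementary substructure of $\mathbb C_{\rm pow}$. It has a computable presentation as a field, in which $\mathbb Z$ and the power function are arithmetical. So there is an arithmetical formula $\chi(m,e)$ saying that $\psi$ holds in $C_0$ of $m$ and the tuple coded by $e$.

Every finite tuple from $\mathbb C$ is conjugate to one from $C_0$. Hence $P$ contains the sentence
$$\forall u\,(\exists e\in Z)(\forall m\in Z^k)\,[\psi(m,u)\leftrightarrow\chi^Z(m,e)].$$
This proves part (2). ∎

The same presentation translates each $L_{\rm pow}$-sentence effectively into an equivalent arithmetical sentence. So $P$, and with it our list of axioms, is recursive over true arithmetic.

### 6.3. Countable definable sets

First, in an $\aleph_0$-saturated model, any two elements $c,c'$ generic over the strong span of a frame $a$ have the same type over $a$ (compare [K2, section 3.1]). Indeed, choose $N$ such that $(a/N,c/N)$ is a good frame. By Lemma 3.1(b) it is matched with $(a/N,c'/N)$, with $N$ as an integer parameter, and Proposition 5.2 applies.

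Now suppose that $S\subseteq\mathbb B$ is countable, definable, and contains $\mathbb Z[t]$. Choose a frame $a$ in $\mathbb B$ whose span is strong and contains $t$ and the parameters of $S$.

Let $F$ be a non-principal ultrapower of $\mathbb B$ over $\mathbb N$. Strength is expressed by a partial type, so the span $A$ of $a$ in $F$ is strong. Let $c\in S(F)$ be the class of the sequence
$$f_N(t)=\sum_{i\le N}t^{i!}.$$

The non-generic elements of $\mathbb B$ are exponentially algebraic over $a$ [K1, Theorem 1.3]. By axiom 5 there are only countably many of them, so some generic element lies outside $S$. Therefore $c$ is not generic, and $c\in C$ for some $C\supseteq A$ with $\delta(C)=\delta(A)$.

Let $b$ be a basis of $C$ over $A$, and let $\operatorname{td}^*$ be the ultrapower of transcendence degree. Both $\operatorname{td}^*$ and $\dim$ are additive, and $\operatorname{td}^*\le\dim$. Since the span of $a$ is strong in $\mathbb B$,
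$$\operatorname{td}^*(c,\Gamma(b)/\Gamma(a))\ \ge\ |b|\ =\ \dim(c,\Gamma(b)/\Gamma(a)).$$
It follows that $\dim(c/\Gamma(a))=\operatorname{td}^*(c/\Gamma(a))=0$. By Theorem 3.10, $c$ is a coordinate of a solution $z$ of a Khovanskii system over $\Gamma(a)$.

Choose a derivation $\partial$ of $\mathbb B$ with $\partial t=1$ which preserves $\mathbb Q(\Gamma(a))$. Its ultrapower is a power derivation. Consider the field generated over $Q(F)$ by $\Gamma(a)$, by $z$, and by the values at $z$ of the monomials in the system. It is finitely generated, and it is closed under $\partial$ because the Jacobian is invertible.

So $c$ satisfies a non-trivial algebraic differential equation over $Q(F)$. By Łoś's theorem, infinitely many $f_N$ satisfy non-trivial equations over $\mathbb Q$ of bounded order and degree. Normalizing the coefficients and passing to a limit shows that the power series $\sum_iX^{i!}$ is differentially algebraic. This is impossible, since a series whose successive exponents have ratios tending to infinity is differentially transcendental (see [LR]). ∎

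## 7. Other kernels

Finally we make no assumption at all on the ring $Z(F)$.

*Proof of Theorem 1.4.* Let $F$ be an ELA-field. We show that two fixed formulas define, as their parameters vary, a copy of every non-empty finite set with a binary relation.

Let $p$ be prime and let $\zeta\in F$ be a primitive $p$th root of unity. For $r\in Z(F)$ we have $(\zeta^r)^p=1$, so $\zeta^r=\zeta^{\rho(r)}$ for a unique $\rho(r)\in\mathbb F_p$. The laws of exponents show that $\rho:Z(F)\to\mathbb F_p$ is a surjective ring homomorphism.

Given a binary relation $R$ on a set of size $m$, take a large prime $p\equiv1\pmod m$. Identify the set with the group $H$ of $m$th roots of unity in $\mathbb F_p$. If $p>m^4$, there is $b\in\mathbb Z$ such that the $m^2$ elements $s+bs'$, for $s,s'\in H$, are distinct.

By Weil's bound for character sums, used as in [GS], for large $p$ we can prescribe the quadratic characters of all their translates by some $a\in\mathbb Z$. So we may choose $a$ such that $a+s+bs'$ is a square in $\mathbb F_p$ exactly when $R(s,s')$ holds.

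With parameters $\zeta,m,a,b$, consider the formulas
$$D(u):\quad(\exists r\in Z\smallsetminus\{0\})\ \bigl[u=\zeta^r\wedge r^m\in Z\wedge\zeta^{(r^m)}=\zeta\bigr],$$
$$E(u,u'):\quad(\exists r,r',w\in Z)\ \bigl[u=\zeta^r\wedge u'=\zeta^{r'}\wedge\zeta^{a+r+br'}=\zeta^{w\cdot w}\bigr].$$
Here $r^m$ is given by the definable power function, which agrees with the ordinary power because $m$ is standard. The map $s\mapsto\zeta^s$ is an isomorphism from $(H,R)$ to $(D,E)$.

For a sentence $\sigma$ about one binary relation, let $\sigma^\dagger$ say that $\sigma$ holds in $(D,E)$ for all parameter values making $D$ non-empty. If $\sigma$ is valid, then $F\models\sigma^\dagger$. If $\sigma$ fails in some finite structure, then $F\models\neg\sigma^\dagger$.

By Trakhtenbrot's theorem, the valid sentences and the finitely refutable sentences in this language are recursively inseparable [BGG]. Hence the theory of $F$ is undecidable. ∎
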